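\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newenvironment{pf}[1]{\par\smallskip\noindent{\it Proof of #1.}\ }{\hfill$\Box$\par\medskip}
\allowdisplaybreaks

\title{\large\bf Quadratic relations of the deformed $W$-superalgebras of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a closed set of quadratic relations for the $W$-currents obtained by fusion from the basic current of ${\cal W}_{q,t}(\mathfrak g)$, where $\mathfrak g$ is $A(M,N)$ or $\mathfrak{osp}(m|2n)$. This includes $B_N$, $C_N$ and $D_N$. One formula covers all ranks and all Dynkin diagrams. It reduces to Kojima's theorem for $A(M,N)$, and it corrects the published relations for $A_{2N}^{(2)}$. We also prove that the Verma modules defined by these relations have a basis of ordered monomials. For $C_N$ the relations close on $N$ currents and give a presentation of the generic Fock module.
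\end{abstract}

\section{Introduction}

To a simple Lie algebra $\mathfrak g$ one attaches an algebra ${\cal W}_{q,t}(\mathfrak g)$ which depends on two parameters and degenerates to the $W$-algebra of conformal field theory. It was found for $\mathfrak{sl}(2)$ by Shiraishi et al.\ \cite{SKAO}, for $\mathfrak{sl}(N)$ in \cite{AKOS,FF}, and in general by Frenkel and Reshetikhin \cite{FR}. Feigin, Jimbo, Mukhin and Vilkoviskiy \cite{FJMV} gave a uniform construction of the basic current $T_1(z)$ in all classical types, superalgebras included. These constructions use free fields. A description by generators and relations requires higher currents $T_i(z)$ whose commutation relations close.

In type $A$ such relations are known. For $\mathfrak{sl}(N)$ see \cite{AKOS,FF,Odake,Negut}. Kojima \cite{K1} proved them for $A(M,N)$ and posed the other types as an open problem. An extension to corner vertex algebras was conjectured in \cite{HMNW}, stated in \cite{K3}, and proved in an elliptic version in \cite{CSW}. Outside type $A$ there are computations in low rank \cite{BL,BP} and Kojima's paper \cite{K2} on $A_{2N}^{(2)}$, which also reports checks for $B_N$ with small $N$. Recent work on the other types concerns fundamental fields \cite{Assakaf} and integrals of motion \cite{JK}. As far as we know, no closed set of relations has been given for $B_N$, $C_N$, $D_N$ of general rank, or for general $\mathfrak{osp}(m|2n)$.

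Our aim is to extend the main theorem of \cite{K1} to all these cases. The relations depend on $\mathfrak g$ only through a real number $a$ and through $\epsilon$, which is $0$ in type $A$ and $1$ otherwise. The simplest of them are
\begin{align*}
&f_{1,j}(w/z)T_1(z)T_j(w)-f_{1,j}(z/w)T_j(w)T_1(z)\\
&\quad=c\sum_\pm\pm\Bigl(\delta\bigl(x^{\mp(j+1)}w/z\bigr)T_{j+1}(x^{\mp1}w)
+\epsilon\,\Delta(x^{2a-2j+1})\,\delta\bigl(x^{\mp(2a-j+1)}w/z\bigr)T_{j-1}(x^{\mp1}w)\Bigr).
\end{align*}
Theorem \ref{thm:main} gives the relation between $T_i$ and $T_j$. For $A(M,N)$ it is \cite[Theorem 4.1]{K1}. For $A_{2N}^{(2)}$ and $i,j\ge2$ it contains terms which are missing from \cite[Theorem 3.2]{K2}; see Appendix \ref{app:B}. Theorem \ref{thm:pbw} is a Poincar\'e--Birkhoff--Witt theorem for the resulting algebras.

The proof in \cite{K1} starts from explicit expressions for the $T_i(z)$. We instead restrict the product of many basic currents to geometric progressions, and use only its residues and its behaviour on wheels. Wheel conditions go back to Feigin and Odesskii \cite{FO}, and Negu\c{t} \cite{Negut} used the shuffle algebra they define to derive the relations in type $A$. The new work lies in controlling a second family of poles, which may collide with the wheels, as it does for $C_N$.

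Section \ref{sec:2} fixes the notation. Section \ref{sec:3} recalls the basic current and describes its products. Section \ref{sec:4} contains the two main theorems and their proofs, and Section \ref{sec:5} lists what remains open.

\section{Preliminaries}\label{sec:2}

We fix $x\in\mathbf C^\times$ with $|x|\ne1$, a value of $\log x$, and an irrational real number $r$.

\subsection{Notation}

Put $[n]_x=(x^n-x^{-n})/(x-x^{-1})$ for real $n$, $\delta(z)=\sum_{m\in\mathbf Z}z^m$, and
\[
(e_1,e_2,e_3)=(1,-r,r-1),\qquad q_\sigma=x^{2e_\sigma},\qquad c=[r]_x[r-1]_x(x-x^{-1}).
\]
Thus $q_1q_2q_3=1$. We call $\sigma\in\{1,2,3\}$ a colour. Define
\[
\zeta(u)=\frac{(1-q_1u)(1-q_2u)(1-q_3u)}{u(1-u)},\qquad
\theta_\sigma(u)=u+u^{-1}-q_\sigma-q_\sigma^{-1},\qquad
\omega_\sigma(u)=\frac{\zeta(u)}{\theta_\sigma(u)}.
\]
Then
\begin{equation}\label{eq:omega}
\omega_\sigma(q_\sigma/u)=\omega_\sigma(u),\qquad
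[e_\sigma]_x^2\,\omega_\sigma(u)=[e_\sigma]_x^2+\frac{c}{1-u/q_\sigma}-\frac{c}{1-u}.
\end{equation}
We write $\omega=\omega_1$ and
\[
\Delta(u)=\omega(xu)=\frac{(1-x^{2r-1}u)(1-x^{1-2r}u)}{(1-xu)(1-x^{-1}u)}
=\exp\Bigl(-\sum_{m\ge1}\frac{[rm]_x[(r-1)m]_x}{m}(x-x^{-1})^2u^m\Bigr).
\]

For a function $\psi$ and tuples $Z=(z_1,\dots,z_i)$ and $W$, put
\[
\psi(Z,W)=\prod_{z\in Z}\prod_{w\in W}\psi(w/z),\qquad \psi[Z]=\prod_{p<p'}\psi(z_{p'}/z_p).
\]
The \emph{string} of length $i$ and centre $z$ is $Z=(x^{1-i}z,x^{3-i}z,\dots,x^{i-1}z)$. For a string, $\zeta[Z]$ is a nonzero constant. A \emph{wheel} in three variables is a locus on which, after renumbering, $(z_1/z_2,z_2/z_3,z_3/z_1)$ is a fixed permutation of $(q_1,q_2,q_3)$. On a wheel we have, for every $p$ and $\sigma$,
\begin{equation}\label{eq:wheel}
\prod_{p'\ne p}\zeta(z_{p'}/z_p)=\prod_{p'\ne p}\zeta(z_p/z_{p'})=\theta_\sigma[z_1,z_2,z_3]=0 .
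\end{equation}
All variables range over $\mathbf C^\times$. A \emph{hyperplane} is a locus on which the ratio of two variables is constant. Statements about poles and zeros of operators refer to their matrix elements.

\subsection{Dynkin diagrams}\label{sec:data}

Following \cite{FJMV}, a \emph{datum} consists of a type $\mathsf A$, $\mathsf B$ or $\mathsf{CD}$, colours $\sigma_1,\dots,\sigma_\ell$ with $\ell\ge1$, and, in the last two types, a boundary colour $\tau$. Put $\epsilon=0$ in type $\mathsf A$ and $\epsilon=1$ otherwise. Define
\[
a_\ell=\begin{cases}0&(\mathsf A),\\ e_\tau/2&(\mathsf B),\\ -e_\tau&(\mathsf{CD}),\end{cases}
\qquad a_{k-1}=a_k+e_{\sigma_k},\qquad H_k=x^{2a_k},\qquad a=a_0,\qquad H=H_0 .
\]
We always assume $a\ne0$.

The $k$-th node of the Dynkin diagram, $k<\ell$, is even if $\sigma_k=\sigma_{k+1}$ and odd isotropic otherwise. If $\epsilon=1$, there is a last node determined by the type, $\sigma_\ell$ and $\tau$. The different diagrams of one superalgebra correspond to different orderings of the colours, so they have the same $a$. If $n_\sigma$ is the number of $k$ with $\sigma_k=\sigma$, the classical series arise as follows.
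\[
\begin{array}{l|c|c|c|l}
\mathfrak g&\text{type}&\tau&(n_1,n_2,n_3)&a\\ \hline
A(M,N)&\mathsf A&&(M+1,0,N+1)&(N+1)r+M-N\\
\mathfrak{osp}(2M+1|2N)&\mathsf B&2&(M,N,0)&M-(N+\frac12)r\\
\mathfrak{osp}(2M|2N),\ M\ne1&\mathsf{CD}&2&(N,M,0)&N-(M-1)r\\
\mathfrak{osp}(2M|2N),\ N\ne0&\mathsf{CD}&1&(M,N,0)&M-1-Nr
\end{array}
\]
The second row contains $B_M$, and the third contains $C_N$ and $D_M$. In every row $a$ is irrational. Data with all three colours are also allowed below.

An integer $n\ge1$ is called \emph{admissible} if $\epsilon=0$, or if neither $a$ nor $2a$ is an integer of absolute value less than $n$. In the table every $n$ is admissible.

\section{Free field construction}\label{sec:3}

\subsection{The basic $W$-current}

Let $J=\{1\prec\dots\prec\ell\}$ in type $\mathsf A$, and $J=\{1\prec\dots\prec\ell\prec\bar\ell\prec\dots\prec\bar1\}$ in type $\mathsf{CD}$. In type $\mathsf B$ we insert one more element $\ell+1=\overline{\ell+1}$ between $\ell$ and $\bar\ell$. Define rational functions $\gamma_{s,t}(u)=\gamma_{t,s}(1/u)$ for $s,t\in J$ by
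\begin{align*}
\gamma_{s,t}(u)&=\zeta(u)\quad(s\prec t,\ t\ne\bar s),&
\gamma_{k,k}(u)&=\gamma_{\bar k,\bar k}(u)=\theta_{\sigma_k}(u),\\
\gamma_{k,\bar k}(u)&=\zeta(u)\,\omega_{\sigma_k}(u/H_k),&
\gamma_{\ell+1,\ell+1}(u)&=\theta_\tau(u)\,\omega_\tau(H_\ell u),
\end{align*}
where $1\le k\le\ell$. Let $g_k=g_{\bar k}=[e_{\sigma_k}]_x$, and let $g_{\ell+1}$ be a square root of $[e_\tau]_x^2\,\omega_\tau(H_\ell)$. For $0\le i\le j$ the structure functions are
\begin{equation}\label{eq:f}
f_{i,j}(u)=\exp\Bigl(-\sum_{m\ge1}\frac{[rm]_x[(r-1)m]_x[im]_x}{m\,[m]_x}(x-x^{-1})^2\,
\frac{x^{(a-j)m}-(-1)^\epsilon x^{(j-a)m}}{x^{am}-(-1)^\epsilon x^{-am}}\,u^m\Bigr).
\end{equation}
Put $\phi=\theta_1f_{1,1}$. Comparing logarithms gives
\begin{equation}\label{eq:phi}
\phi(u)\phi(u/H)=\zeta(u)\zeta(H/u)\qquad(\epsilon=1).
\end{equation}

\begin{prop}\label{prop:exist}
Let $\kappa_1,\dots,\kappa_\ell\in\mathbf C^\times$, $\kappa_{\bar k}=\kappa_k^{-1}$ and $\kappa_{\ell+1}=1$. On the Fock space ${\cal F}=\mathbf C[h_k(-m)\mid 1\le k\le\ell,\ m\ge1]$ there are vertex operators
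$\Lambda_s(z)=\kappa_s\no{\exp\sum_{m\ne0}h_s(m)z^{-m}}$, $s\in J$, such that
\begin{equation}\label{eq:contr}
\phi(w/z)\Lambda_s(z)\Lambda_t(w)=\gamma_{s,t}(w/z)\no{\Lambda_s(z)\Lambda_t(w)}
\end{equation}
and, if $\epsilon=1$,
\begin{equation}\label{eq:glue}
\no{\Lambda_1(z)\Lambda_{\bar1}(Hz)}=1,\qquad
\no{\Lambda_k(z)\Lambda_{\bar k}(H_kz)}=\no{\Lambda_{k+1}(z)\Lambda_{\overline{k+1}}(H_kz)}\quad(k,k+1\in J).
\end{equation}
\end{prop}

These are the operators of \cite{FJMV}, with their extra boson removed and their $q_\sigma$ inverted. A direct proof is in Appendix \ref{app:A}. Theorems \ref{thm:P} and \ref{thm:main} use only (\ref{eq:contr}) and (\ref{eq:glue}), so they apply to any vertex operators with these properties. The basic $W$-current is
\[
T_1(z)=\sum_{s\in J}g_s\Lambda_s(z).
\]

For $X=(z_1,\dots,z_n)$ put
\begin{equation}\label{eq:P}
P(X)=\phi[X]\,T_1(z_1)\cdots T_1(z_n)=\sum_{s_1,\dots,s_n\in J}\ \prod_{p<p'}\gamma_{s_p,s_{p'}}(z_{p'}/z_p)\,\no{\prod_p g_{s_p}\Lambda_{s_p}(z_p)},
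\end{equation}
and $P(\emptyset)=1$. The matrix elements of $P(X)$ are symmetric rational functions whose poles lie on hyperplanes. For two different variables $z,w$ of $X$, put $X'=X\setminus\{z,w\}$ and
\[
\Pi_{z,w}=\frac{\epsilon\,c\,\zeta(w/z)}{1-w/(Hz)}\,\zeta(z,X')\,\zeta(X',w)\,P(X').
\]

\begin{thm}\label{thm:P}
{\rm (i)} The poles of $P(X)$ are simple and lie on the hyperplanes $w=Hz$ $(z,w\in X)$. The difference $P(X)-\Pi_{z,w}$ has no pole along $w=Hz$.

{\rm (ii)} The difference $P(X)-\sum_{1\le p\ne p'\le3}\Pi_{z_p,z_{p'}}$ is regular and zero at a generic point of each wheel in $z_1,z_2,z_3$.
\end{thm}

This is the counterpart, for matrix elements, of the quadratic and cubic relations of the algebra ${\cal K}$ of \cite{FJMV}. We prove it in this form, with no restriction on $H_1,\dots,H_\ell$.

\subsection{Proof of Theorem \ref{thm:P}}

We use repeatedly that a symmetric function of $z_1,z_2$ with at most a simple pole at $z_1=z_2$ has no pole there.

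In type $\mathsf A$ this gives (i). For (ii), consider a term of (\ref{eq:P}). Either $s_1=s_2=s_3$, or the smallest or the largest of these three indices occurs only once. In each case the term vanishes by (\ref{eq:wheel}).

Now let $\epsilon=1$. Write $X=(Z,Y)$, where $Z$ has at most three entries and $Y=(y_1,y_2,\dots)$ is generic. In (\ref{eq:P}), fix the indices $t_1,t_2,\dots$ attached to $Y$, and put
\[
\lambda_s(z)=g_s\Lambda_s(z)\prod_p\gamma_{s,t_p}(y_p/z).
\]
Products of the $\lambda_s$ are understood to stand, together with $\prod_p\Lambda_{t_p}(y_p)$, inside one normal ordering, where they commute. By (\ref{eq:glue}) and (\ref{eq:Gamma}) of Appendix \ref{app:A}, there are $K_0(z),\dots,K_\ell(z)$ with
\begin{equation}\label{eq:K}
\lambda_s(z)\lambda_{\bar s}(H_kz)=g_s^2K_k(z)\quad(s\in\{k,k+1\}\cap J),\qquad K_0(z)=\zeta(z,Y)\zeta(Y,Hz).
\end{equation}
Let $J_0=J$ and $J_k=\{s\mid k\prec s\prec\bar k\}$. Writing $p$ for the argument $z_p$, we put $\zeta_{pp'}=\zeta(z_{p'}/z_p)$, $\Omega=\zeta_{12}\zeta_{13}\zeta_{23}$ and
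\[
P_k(1,\dots,n)=\sum_{s_1,\dots,s_n\in J_k}\ \prod_{p<p'}\gamma_{s_p,s_{p'}}(z_{p'}/z_p)\prod_p\lambda_{s_p}(p),\qquad
\pi_k(p,p')=\frac{c\,K_k(z_p)}{1-z_{p'}/(H_kz_p)} .
\]
We write $\sim$ when the difference of the two sides has no pole on any hyperplane $z_{p'}/z_p={\rm const}$. We write $\equiv$ when the difference is regular and zero on all wheels. The symbol $\Sym$ is the sum over all permutations of the $z_p$.

\begin{lem}\label{lem:rank}
For $0\le k\le\ell$,
\[
{\rm (a)}\quad P_k(1,2)\sim\Sym\zeta_{12}\,\pi_k(1,2),\qquad\quad
{\rm (b)}\quad P_k(1,2,3)\equiv\Sym\Omega\,\pi_k(1,3)P_k(2).
\]
\end{lem}

\begin{pf}{Lemma \ref{lem:rank}}
We use descending induction, starting from $k=\ell$.

In type $\mathsf{CD}$ we have $P_\ell=0$, so (b) is trivial. Statement (a) holds because $\zeta(H_\ell)=\zeta(q_\tau^{-1})=0$.

In type $\mathsf B$ both sides of (a) have only simple poles, at $z_2/z_1=H_\ell^{\pm1}$. The residues agree by (\ref{eq:omega}), (\ref{eq:K}) and $g_{\ell+1}^2\theta_\tau(H_\ell)=[e_\tau]_x^2\zeta(H_\ell)$. Since $H_\ell\ne q_\sigma^{\pm1}$ for all $\sigma$, both sides of (b) are regular on the wheels, and they vanish there by (\ref{eq:wheel}).

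Assume the lemma for some $k\ge1$. Put $\sigma=\sigma_k$, $\lambda=\lambda_k$, $\bar\lambda=\lambda_{\bar k}$, $\theta_{pp'}=\theta_\sigma(z_{p'}/z_p)$ and $\eta_{pp'}=\omega_\sigma(z_{p'}/(H_kz_p))$. The poles of $\eta_{pp'}$ are at $z_{p'}/z_p=H_k$ and $H_{k-1}$. Comparing residues by (\ref{eq:omega}) and (\ref{eq:K}), we find
\begin{align}
\eta_{12}\lambda(1)\bar\lambda(2)&\sim\pi_{k-1}(1,2)-\pi_k(1,2),\label{eq:pf1}\\
\theta_{12}\eta_{13}\eta_{23}\lambda(1)\lambda(2)\bar\lambda(3)&\sim\zeta_{12}\bigl(\pi_{k-1}(1,3)\lambda(2)-\lambda(1)\pi_k(2,3)\bigr)+(1\leftrightarrow2),\label{eq:pf2}\\
\theta_{23}\eta_{12}\eta_{13}\lambda(1)\bar\lambda(2)\bar\lambda(3)&\sim\zeta_{23}\bigl(\pi_{k-1}(1,3)\bar\lambda(2)-\pi_k(1,2)\bar\lambda(3)\bigr)+(2\leftrightarrow3).\label{eq:pf3}
\end{align}
Here we used that $\theta_{12}\eta_{23}=\zeta_{12}$ and $\theta_{23}\eta_{12}=\zeta_{23}$ on $z_3=H_{k-1}z_1$, that $\theta_{12}\eta_{13}=\zeta_{12}$ on $z_3=H_kz_2$, and that $\theta_{23}\eta_{13}=\zeta_{23}$ on $z_2=H_kz_1$.

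Since $J_{k-1}=\{k\}\cup J_k\cup\{\bar k\}$,
\begin{align*}
P_{k-1}(1,2)={}&P_k(1,2)+\theta_{12}\bigl(\lambda(1)\lambda(2)+\bar\lambda(1)\bar\lambda(2)\bigr)\\
&+\Sym\zeta_{12}\bigl(\lambda(1)P_k(2)+P_k(1)\bar\lambda(2)+\eta_{12}\lambda(1)\bar\lambda(2)\bigr).
\end{align*}
So (a) for $k-1$ follows from (a) for $k$ and (\ref{eq:pf1}).

In $P_{k-1}(1,2,3)$, the terms whose indices are a permutation of $(k,k,k)$, $(\bar k,\bar k,\bar k)$, $(k,k,s)$ or $(s,\bar k,\bar k)$ with $s\in J_k$ are $\equiv0$ by (\ref{eq:wheel}). Hence
\begin{align*}
P_{k-1}(1,2,3)\equiv{}&P_k(1,2,3)+\Sym\Omega\,\eta_{13}\lambda(1)P_k(2)\bar\lambda(3)\\
&+\tfrac12\Sym\zeta_{12}\zeta_{13}\bigl(\lambda(1)P_k(2,3)+\theta_{23}\eta_{12}\eta_{13}\lambda(1)\bar\lambda(2)\bar\lambda(3)\bigr)\\
&+\tfrac12\Sym\zeta_{13}\zeta_{23}\bigl(P_k(1,2)\bar\lambda(3)+\theta_{12}\eta_{13}\eta_{23}\lambda(1)\lambda(2)\bar\lambda(3)\bigr).
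\end{align*}
By (\ref{eq:wheel}), multiplication by $\zeta_{12}\zeta_{13}$ or $\zeta_{13}\zeta_{23}$ turns $\sim$ into $\equiv$. We may therefore substitute (a), (b) and (\ref{eq:pf1})--(\ref{eq:pf3}). The terms $\pi_k(1,3)P_k(2)$, $\lambda(1)\pi_k(2,3)$ and $\pi_k(1,2)\bar\lambda(3)$ each occur twice, with opposite signs. What remains is $\Sym\Omega\,\pi_{k-1}(1,3)\bigl(\lambda(2)+P_k(2)+\bar\lambda(2)\bigr)$, which is (b) for $k-1$.
\end{pf}

\begin{pf}{Theorem \ref{thm:P}}
Take $k=0$ in the lemma. The scalar $K_0$ does not depend on the $t_p$, so summation over the $t_p$ gives
\[
P(z_1,z_2,Y)\sim\Sym\zeta_{12}\pi_0(1,2)P(Y),\qquad P(z_1,z_2,z_3,Y)\equiv\Sym\Omega\,\pi_0(1,3)P(z_2,Y).
\]
The first formula gives (i), since $1,H,H^{-1}$ are distinct. In the second, replace the factor $\zeta(Y,Hz_1)$ of $\pi_0(1,3)$ by $\zeta(Y,z_3)$. This changes the term by $\Omega$ times a regular function and turns it into $\Pi_{z_1,z_3}$. This gives (ii).
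\end{pf}

\section{Quadratic relation}\label{sec:4}

\subsection{Quadratic relation}

Put $T_0(z)=1$. For admissible $i$ we define the higher $W$-current
\begin{equation}\label{eq:Ti}
T_i(z)=\sum_{m\in\mathbf Z}T_i[m]z^{-m}=P(Z)/\zeta[Z],
\end{equation}
where $Z$ is the string of length $i$ and centre $z$. It is well defined by Theorem \ref{thm:P}(i), although single terms of (\ref{eq:P}) may be singular on $Z$.

If $\epsilon=0$, or if no $a_k$ is an integer, every term is regular on $Z$ and $\gamma_{s,t}(q_1)=0$ for $s\succ t$. In that case
\begin{equation}\label{eq:explicit}
T_i(z)=\sum_{s_1\preceq\dots\preceq s_i}\ \prod_{p<p'}\frac{\gamma_{s_p,s_{p'}}(q_1^{p'-p})}{\zeta(q_1^{p'-p})}\,\no{\prod_{p=1}^i g_{s_p}\Lambda_{s_p}(x^{2p-i-1}z)}.
\end{equation}

Put $c_k=c\prod_{l=1}^{k-1}\Delta(x^{2l+1})=c\prod_{l=2}^k\omega(q_1^l)$. We can now state the {\bf main theorem}.

\begin{thm}\label{thm:main}
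Take any datum, and let $1\le i\le j$ with $i+j$ admissible. The matrix elements of $F_{i,j}(z,w)=f_{i,j}(w/z)T_i(z)T_j(w)$ are expansions of rational functions, and
\begin{align}
&f_{i,j}\Bigl(\frac wz\Bigr)T_i(z)T_j(w)-f_{i,j}\Bigl(\frac zw\Bigr)T_j(w)T_i(z)\notag\\
&=\sum_{k=1}^i c_k\sum_\pm\pm\,\delta\Bigl(x^{\mp(j-i+2k)}\frac wz\Bigr)F_{i-k,j+k}(x^{\pm k}z,x^{\mp k}w)\notag\\
&\quad+\epsilon\sum_{k=1}^i c_k\prod_{l=1}^k\Delta(x^{2(a-j+l)-1})\sum_\pm\pm\,\delta\Bigl(x^{\mp(2a-i-j+2k)}\frac wz\Bigr)F_{i-k,j-k}(x^{\pm k}z,x^{\mp k}w).\label{eq:main}
\end{align}
Here $F_{0,j}(z,w)=T_j(w)$, and each $F$ on the right is regular on the support of its delta function. In particular, for every $\mathfrak g$ in the table of Section \ref{sec:data}, the relation holds for all $j\ge i\ge1$ and is the same for all Dynkin diagrams of $\mathfrak g$.
\end{thm}

\noindent{\bf Remark 1.} For $A(M,N)$, (\ref{eq:contr}) is \cite[Proposition 4.3]{K1}. An index of colour $\sigma$ repeated $m$ times contributes $\prod_{l=1}^m[e_\sigma+1-l]_x/[l]_x$ to (\ref{eq:explicit}). So our $T_i(z)$ are those of \cite{K1}, and (\ref{eq:main}) is its main theorem. The operators of \cite{K1} are continuous in $r>1$, so rational $r$ is recovered by a limit.

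\smallskip
\noindent{\bf Remark 2.} Every basic current with $a\ne0$ belongs to a family $(T_i)_{i\ge1}$ satisfying all the relations (\ref{eq:main}). Indeed, let $\epsilon=1$ and relabel the colours by a permutation $\rho$. This replaces $(x,r,a)$ by $(x^{e_{\rho(1)}},-e_{\rho(2)}/e_{\rho(1)},a/e_{\rho(1)})$. It preserves $\gamma_{s,t}$, $H_k$ and, by (\ref{eq:phi}), $\phi$. So it only rescales $T_1(z)$. At most one of the three numbers $a/e_\sigma$ is rational, so we can make every $n$ admissible.

\smallskip
The relations involve only $\epsilon$ and $a$, so they can be imposed without free fields. Call a real $a\ne0$ \emph{non-resonant} if $\epsilon=0$ or $2a\notin\mathbf Z$. Let $p_{i,j}(u)=\prod(1-u/u_0)$, where $u_0$ runs over the at most $4i$ supports of the delta functions in (\ref{eq:main}), and let $p_{0,j}=1$. Write
\[
p_{i,j}(w/z)f_{i,j}(w/z)T_i(z)T_j(w)=\sum_{m,n}X_{i,j}[m,n]z^{-m}w^{-n}.
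\]
By (\ref{eq:main}) this series equals $p_{i,j}(w/z)f_{i,j}(z/w)T_j(w)T_i(z)$. So on vectors of degree $d$,
\begin{equation}\label{eq:trunc}
F_{i,j}(z,w)=p_{i,j}(w/z)^{-1}\sum_{m\le d+4i,\ n\le d}X_{i,j}[m,n]z^{-m}w^{-n}.
\end{equation}
With (\ref{eq:trunc}) used on the right side, each coefficient of (\ref{eq:main}) acts in degree $d$ as a finite sum of products of at most two modes.

\begin{dfn}
Let $a$ be non-resonant. The algebra ${\cal W}^\epsilon(a)$ has generators $T_i[m]$ $(i\ge1,\ m\in\mathbf Z)$ and relations (\ref{eq:main}). Precisely, a ${\cal W}^\epsilon(a)$-module is a space $\bigoplus_{d\ge0}{\cal V}_d$ with operators $T_i[m]:{\cal V}_d\to{\cal V}_{d-m}$ which satisfy (\ref{eq:main}) for all $j\ge i\ge1$, the right side being read through (\ref{eq:trunc}).
\end{dfn}

For a sequence $\mu=(\mu_i)_{i\ge1}$, the Verma module ${\cal M}(\mu)$ is the universal module generated by a vector $v$ of degree $0$ with $T_i[0]v=\mu_iv$. A monomial $T_{i_1}[m_1]\cdots T_{i_n}[m_n]v$ is \emph{ordered} if all $m_p<0$ and $(m_1,i_1)\le\dots\le(m_n,i_n)$ lexicographically.

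\begin{thm}\label{thm:pbw}
{\rm (i)} For every non-resonant $a$ and every $\mu$, the ordered monomials form a basis of ${\cal M}(\mu)$.

{\rm (ii)} For the datum of $C_N$ in the third row of the table, $T_i(z)=0$ for $i>N$. Let $\mu_i$ be the eigenvalue of $T_i[0]$ on $1\in{\cal F}$. For $(\kappa_1,\dots,\kappa_N)$ outside a countable union of hypersurfaces, ${\cal F}$ is isomorphic to the quotient of ${\cal M}(\mu)$ by the relations $T_i(z)=0$ $(i>N)$.
\end{thm}

For $\epsilon=0$, results of this kind are due to Negu\c{t} \cite{Negut}.

\subsection{Proof of Theorem \ref{thm:main}}

For a string $W=(w_1,\dots,w_j)$ and a tuple $Z$ of free variables, define
\begin{equation}\label{eq:E}
E(Z,W)=\frac{\zeta(Z,W)}{\omega(Z,w_1)}=\frac{\zeta(W,Z)}{\omega(w_j,Z)},\qquad
G(Z;W)=\frac{P(Z,W)}{\zeta[W]\,E(Z,W)},
\end{equation}
and $G(\emptyset;\emptyset)=1$. The two expressions for $E$ agree because $\omega(w_b/z)=\omega(z/w_{b-1})$. For a single variable $z$ the product telescopes:
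\begin{equation}\label{eq:Ezeros}
E(z,W)=\frac{z^j}{w_1\cdots w_j}\Bigl(1-\frac{w_1}{q_1z}\Bigr)\Bigl(1-\frac{q_1w_j}{z}\Bigr)\prod_{b=2}^j\Bigl(1-\frac{q_2w_b}{z}\Bigr)\Bigl(1-\frac{q_3w_b}{z}\Bigr).
\end{equation}
Its zeros are simple, as $r$ is irrational.

\begin{lem}\label{lem:expand}
Let $Z,W$ be strings with lengths $1\le i\le j$ and centres $z,w$, and let $i+j$ be admissible. The expansion of $G(Z;W)/\zeta[Z]$ in $w/z$ is $F_{i,j}(z,w)$. Its expansion in $z/w$ is $f_{i,j}(z/w)T_j(w)T_i(z)$.
\end{lem}

\begin{pf}{Lemma \ref{lem:expand}}
For free $Z,W$ we have $P(Z,W)=\phi(Z,W)P(Z)P(W)$. Multiply by the denominators of $P(Z)$ and $P(W)$ given by Theorem \ref{thm:P}(i). A matrix element of either side is then a series whose homogeneous components in $W$ are Laurent polynomials. These denominators do not vanish on the strings, so we may restrict to the strings. Thus $P(Z,W)/(\zeta[Z]\zeta[W])$ expands to $\phi(Z,W)T_i(z)T_j(w)$.

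Next, $E(Z,W)=\theta_1(Z,W)\prod_p\prod_{b\ge2}\Delta(x^{-1}w_b/z_p)$. Let $y=x^m$, and let $\chi_j$ be the last fraction in (\ref{eq:f}). From $[j]_yy^{\mp1}-[j-1]_y=y^{\mp j}$ we get
\[
[i]_y[j]_y\,\chi_1=[i]_y\,\chi_j+[i]_y[j-1]_y .
\]
This says that $\phi(Z,W)=f_{i,j}(w/z)E(Z,W)$, which proves the first claim. The second expression for $E$ gives $\phi(W,Z)=f_{i,j}(z/w)E(Z,W)$ in the same way. The second claim now follows from the symmetry of $P$.
\end{pf}

\begin{lem}\label{lem:key}
Let $W$ be a string of length $j$, with $j+1$ admissible, and let $Z$ consist of at most $j$ free variables. The poles of $G(Z;W)$ are simple. They lie on the hyperplanes $w_1=q_1z$, $z=q_1w_j$ and, if $\epsilon=1$, on $w_j=Hz$, $z=Hw_1$, $z'=Hz$, where $z,z'\in Z$. If $\epsilon=1$, $Z=(z,Y)$ and $W^-=(w_1,\dots,w_{j-1})$, then
\begin{equation}\label{eq:step}
\Bigl(1-\frac{w_j}{Hz}\Bigr)G(z,Y;W)\Big|_{w_j=Hz}=c\,\omega(w_1/z)\,\zeta(z,Y)\,G(Y;W^-).
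\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{lem:key}}
Hyperplanes involving two variables of $Z$ are covered by Theorem \ref{thm:P}(i). So let $Z=(z,Y)$ with $Y$ generic, and consider the poles in $z/w_1$. Each is a zero of (\ref{eq:Ezeros}) or, if $\epsilon=1$, a point $z=H^{\pm1}w_b$. By admissibility the latter points lie in
\[
U=\mathbf C^\times\setminus\{q_1^{-1}w_1,\ w_1,\dots,w_j,\ q_1w_j\}.
\]
Hence the only poles outside $U$ are at $z=q_1^{-1}w_1$ and $z=q_1w_j$, and they are at most simple. It remains to study $z\in U$.

Let $W$ be free for a moment, take $X=(z,Y,W)$, and put
\[
R=P(X)-\sum_{b=1}^j(\Pi_{z,w_b}+\Pi_{w_b,z}).
\]
By Theorem \ref{thm:P}(i), $R$ has no pole along $z=H^{\pm1}w_b$. So no polar hyperplane of $R$ passes through a point where $W$ is a string, $z\in U$ and $Y$ is generic. Thus $R$ is regular at such points.

Consider the wheel $w_b=q_1w_{b-1}$, $z=q_\sigma w_b$, where $2\le b\le j$ and $\sigma\in\{2,3\}$. The function $R$ differs from the one in Theorem \ref{thm:P}(ii) by the terms $\Pi_{w_{b-1},w_b}$, $\Pi_{w_b,w_{b-1}}$, and $\Pi_{z,w_{b'}}$, $\Pi_{w_{b'},z}$ with $b'\ne b-1,b$. They are zero if $\epsilon=0$. If $\epsilon=1$, they are regular at a generic point of the wheel, since $H\ne q_1^{\pm1}$, and each contains one of the products (\ref{eq:wheel}). So $R$ vanishes at a generic point of the wheel, and therefore at every point of it where $R$ is regular.

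Now let $W$ be a string again. We have shown that $R$ vanishes at all zeros of (\ref{eq:Ezeros}) in $U$. So $R/E(z,W)$ is regular on $U$, which finishes the case $\epsilon=0$.

Let $\epsilon=1$. The terms $\Pi_{z,w_b}$ with $b<j$ and $\Pi_{w_b,z}$ with $b>1$ contain the factor $\zeta(q_1^{-1})=0$, so they vanish identically in $z$. For the two remaining terms, (\ref{eq:E}) gives
\begin{align*}
\frac{\Pi_{z,w_j}}{\zeta[W]E(Z,W)}&=\frac{c\,\omega(w_1/z)}{1-w_j/(Hz)}\,\zeta(z,Y)\,G(Y;W^-),\\
\frac{\Pi_{w_1,z}}{\zeta[W]E(Z,W)}&=\frac{c\,\omega(z/w_j)}{1-z/(Hw_1)}\,\zeta(Y,z)\,G(Y;w_2,\dots,w_j).
\end{align*}
Both factors $\omega$ are regular on $U$. The poles $z=w_j/H$ and $z=Hw_1$ are distinct, because $2a\ne j-1$. This proves the lemma.
\end{pf}

When $Z$ is the string of length $i$ and centre $z$, and $w$ is the centre of $W$, we have
\[
w_1=q_1z_k\iff w/z=x^{j-i+2k},\qquad\quad w_j=Hz_k\iff w/z=x^{2a-i-j+2k}.
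\]
The hyperplanes $z_k=q_1w_j$ and $z_k=Hw_1$ give the inverse values. Let $S_{i,j}$ be the list of exponents $\pm(j-i+2k)$ and, if $\epsilon=1$, $\pm(2a-i-j+2k)$, where $1\le k\le i$. If $i+j$ is admissible, then for $1\le k\le i$
\begin{equation}\label{eq:distinct}
S_{i,j}\text{ has no repetitions},\qquad j-i\notin S_{i-k,j+k},\qquad 2a-i-j\notin S_{i-k,j-k}\ \ (\text{if }\epsilon=1).
\end{equation}
This is clear for $\epsilon=0$. For $\epsilon=1$, a repetition would give $a=j+k-k'$, $a=i-k-k'$ or $2a=i+j-k-k'$ with $1\le k,k'\le i$. A failure of the other two claims would give $a=j\pm k'$, $a=i-k'$ or $2a=i+j-k-k'$ with $1\le k'\le i-k$. All these integers have absolute value less than $i+j$.

Thus at most one polar hyperplane of $G$ passes through any pair of strings. Consequently the poles of $F_{i,j}$ are simple, and each $F$ on the right of (\ref{eq:main}) is regular where it is evaluated. Moreover, once the polar factor is removed from $G$, we may impose the string conditions in any order.

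\begin{lem}\label{lem:res}
Let $1\le k\le i\le j$ with $i+j$ admissible. Let $Z'=(z_1,\dots,z_k)$ and $W=(w_1,\dots,w_j)$ be strings, and let $Z''$ consist of $i-k$ free variables. Then
\begin{align}
\Bigl(1-\frac{w_1}{q_1z_k}\Bigr)G(Z',Z'';W)\Big|_{w_1=q_1z_k}&=c_k\,\zeta[Z']\,\zeta(Z',Z'')\,G(Z'';Z',W),\label{eq:res1}\\
\Bigl(1-\frac{w_j}{Hz_k}\Bigr)G(Z',Z'';W)\Big|_{w_j=Hz_k}&=c_k\,\omega(Z',w_1)\,\zeta[Z']\,\zeta(Z',Z'')\,G(Z'';w_1,\dots,w_{j-k}),\label{eq:res2}
\end{align}
where $\epsilon=1$ in (\ref{eq:res2}).
\end{lem}

\begin{pf}{Lemma \ref{lem:res}}
At $w_1=q_1z_k$ the tuple $W'=(Z',W)$ is a string, and $P(Z'',W')$ is regular. The pole comes from $E(Z',W)^{-1}=\omega(Z',w_1)/\zeta(Z',W)$, and $(1-w_1/(q_1z_k))\,\omega(Z',w_1)$ tends to $c_k$. Formula (\ref{eq:res1}) now follows from
\[
\zeta[W']=\zeta[Z']\,\zeta(Z',W)\,\zeta[W],\qquad E(Z'',W')=\zeta(Z',Z'')\,E(Z'',W).
\]

We prove (\ref{eq:res2}) by induction on $k$. The case $k=1$ is (\ref{eq:step}). For $k>1$, first put $z_k=w_j/H$ and keep the string $Z^-=(z_1,\dots,z_{k-1})$ in generic position. By (\ref{eq:step}) the left side becomes
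\[
c\,\omega(w_1/z_k)\,\zeta(z_k,Z^-)\,\zeta(z_k,Z'')\,G(Z^-,Z'';W^-).
\]
The two expressions for $E(z_k,Z^-)$ give
\[
\zeta(z_k,Z^-)=\zeta(Z^-,z_k)\,\frac{\omega(z_1/z_k)}{\omega(z_k/z_{k-1})}.
\]
Now move $Z^-$ so that $q_1z_{k-1}\to z_k$. Then $\omega(z_1/z_k)\to\omega(q_1^{1-k})=\omega(q_1^k)$. By (\ref{eq:omega}), $c/\omega(z_k/z_{k-1})$ is asymptotic to $1-z_k/(q_1z_{k-1})=1-w_{j-1}/(Hz_{k-1})$. So the limit is
\[
\omega(q_1^k)\,\omega(w_1/z_k)\,\zeta(Z^-,z_k)\,\zeta(z_k,Z'')
\]
times the left side of (\ref{eq:res2}) for $Z^-,Z'',W^-$. Since $c_k=\omega(q_1^k)c_{k-1}$, the induction is complete.
\end{pf}

\begin{pf}{Theorem \ref{thm:main}}
A matrix element of $F_{i,j}$ is a power of $z$ times a rational function of $u=w/z$ with simple poles $u_0\in\mathbf C^\times$. By Lemma \ref{lem:expand}, the left side of (\ref{eq:main}) equals
\[
\sum_{u_0}\delta(u/u_0)\,\bigl[(1-u/u_0)F_{i,j}\bigr]_{u=u_0}.
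\]
In Lemma \ref{lem:res} let $Z=(Z',Z'')$ be the string with centre $z$, and divide by $\zeta[Z]=\zeta[Z']\zeta(Z',Z'')\zeta[Z'']$. The string $Z''$ has centre $x^kz$. The strings $(Z',W)$ in (\ref{eq:res1}) and $(w_1,\dots,w_{j-k})$ in (\ref{eq:res2}) have centre $x^{-k}w$. In (\ref{eq:res2}),
\[
\omega(Z',w_1)=\prod_{l=1}^k\omega(Hq_1^{l-j})=\prod_{l=1}^k\Delta(x^{2(a-j+l)-1}).
\]
This gives all terms of (\ref{eq:main}) with the upper sign.

Inversion of all variables maps wheels to wheels and exchanges the forms of $\Pi_{z,w}$ and $\Pi_{w,z}$. So Theorem \ref{thm:P} also holds for the family $P(z_1^{-1},\dots,z_n^{-1})$. Lemmas \ref{lem:key} and \ref{lem:res} used only that theorem and the symmetry of $P$, so they hold for this family too. By (\ref{eq:E}), the functions attached to it are $F_{i,j}(z^{-1},w^{-1})$. We obtain the same residue formulas at the points $u_0^{-1}$, with the shifts $x^{\pm k}$ inverted and with the polar factor $1-1/(u_0u)$. The ratio of $1-u_0u$ to this factor is $-1$ at the pole. This gives the terms with the lower sign.
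\end{pf}

\subsection{Proof of Theorem \ref{thm:pbw}}

Let ${\cal R}_0$ be the ring of rational functions of an indeterminate $H$ which are regular at $x^{2a}$ for all non-resonant $a$. Let ${\cal R}={\cal R}_0[\mu_1,\mu_2,\dots]$. By (\ref{eq:f}), (\ref{eq:trunc}) and (\ref{eq:distinct}), all coefficients of the relations lie in ${\cal R}_0$. So the same generators and relations define a Verma module ${\cal M}_{\cal R}$ over ${\cal R}$, and each ${\cal M}(\mu)$ is a specialization ${\cal M}_{\cal R}\otimes_{\cal R}\mathbf C$. The next lemma is the usual straightening argument.

\begin{lem}\label{lem:span}
The ordered monomials span ${\cal M}_{\cal R}$.
\end{lem}

\begin{pf}{Lemma \ref{lem:span}}
A monomial $T_{i_1}[m_1]\cdots T_{i_n}[m_n]v$ is zero unless all $d_p=-(m_p+\dots+m_n)$ are nonnegative. We use lexicographic induction on the quadruple of nonnegative integers
\[
\Bigl(\sum_pi_p,\ \ \sum_{p<p'}i_pi_{p'},\ \ \sum_pd_p,\ \ \#\{p<p'\mid(m_p,i_p)>(m_{p'},i_{p'})\}\Bigr).
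\]
If $m_n=0$, the last factor is a scalar and the first entry drops. Otherwise a monomial which is not ordered contains adjacent factors $T_i[m]T_j[m']$ with $(m,i)>(m',j)$. By (\ref{eq:main}),
\[
T_i[m]T_j[m']=T_j[m']T_i[m]+\sum_{l\ge1}\alpha_l\bigl(T_j[m'-l]T_i[m+l]-T_i[m-l]T_j[m'+l]\bigr)+\cdots,
\]
where $\alpha_l\in{\cal R}_0$ and the dots come from the right side of (\ref{eq:main}).

Its second sum lowers the first entry. Its first sum keeps the first entry and lowers the second. The displayed terms keep both of these entries and lower the third, with one exception: the term $T_j[m']T_i[m]$ with $m=m'$ keeps the third entry and lowers the fourth.
\end{pf}

\begin{lem}\label{lem:fock}
Let $\ell=N$ and $\sigma_1=\dots=\sigma_N=1$, in type $\mathsf A$ or in type $\mathsf{CD}$ with $\tau=2$. Thus $a=N$ or $a=N+r$.

{\rm (a)} $T_i(z)=0$ for $i>N$.

{\rm (b)} For $\kappa$ outside a countable union of hypersurfaces, the ordered monomials in $T_1,\dots,T_N$ applied to $1$ form a basis of ${\cal F}$.

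{\rm (c)} The eigenvalues $\mu_1(\kappa),\dots,\mu_N(\kappa)$ of $T_1[0],\dots,T_N[0]$ on $1$ are algebraically independent functions of $\kappa$.
\end{lem}

\begin{pf}{Lemma \ref{lem:fock}}
(a) Formula (\ref{eq:explicit}) applies. Since $\theta_1(q_1)=0$, only sequences $s_1\prec\dots\prec s_i$ contribute. This settles type $\mathsf A$.

In type $\mathsf{CD}$ we have $H_k=q_1^{N-k}q_2^{-1}$. A pair $s_p=k$, $s_{p'}=\bar k$ contributes the factor $\omega(q_1^{p'-p}/H_k)$, which is $\omega(q_3^{-1})=0$ when $p'-p=N-k+1$. This is the column condition of Kashiwara and Nakashima \cite{KN}. Let $\nu_k$ be the number of $p$ with $k\preceq s_p\preceq\bar k$, and $\nu_{N+1}=0$. If $i>N$, there is a largest $k\le N$ with $\nu_k>N-k+1$. Then $\nu_{k+1}\le N-k$, so both $k$ and $\bar k$ occur and $\nu_k=N-k+2$. The term therefore vanishes.

(b) Put $\kappa_k=(\xi_k\cdots\xi_N)^{-1}$. For $i\le N$, the current $T_i(z)/(\kappa_1\cdots\kappa_i)$ is a polynomial in $\xi$. Its value at $\xi=0$ is a single vertex operator $V_i(z)$, with creation part
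\[
V_i^-(z)=\exp\Bigl(\sum_{m\ge1}\sum_{k=1}^ix^{(2k-i-1)m}h_k(-m)z^m\Bigr).
\]
By triangularity, the coefficients of $V_1^-,\dots,V_N^-$ generate the ring ${\cal F}$. The product $V_{i_1}^-(z_1)\cdots V_{i_n}^-(z_n)$ equals $V_{i_1}(z_1)\cdots V_{i_n}(z_n)1$ times a power series in the $z_{p+1}/z_p$. So each of its coefficients is a finite combination of monomials in the modes of the $V_i$ applied to $1$. Hence these monomials span ${\cal F}$.

In each degree choose a basis among them. The determinant of the corresponding monomials in the $T_i/(\kappa_1\cdots\kappa_i)$ is a polynomial in $\xi$ which is nonzero at $\xi=0$. Off the zero sets of these polynomials, $1$ generates ${\cal F}$. By Theorem \ref{thm:main}, Lemma \ref{lem:span} and (a), the ordered monomials in $T_1,\dots,T_N$ then span ${\cal F}$. In each degree their number equals the dimension, so they form a basis.

(c) We have $\mu_i=\kappa_1\cdots\kappa_i(1+O(\xi))$. So distinct monomials in $\mu_1,\dots,\mu_N$ have distinct lexicographically lowest terms in $\xi$.
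\end{pf}

\begin{pf}{Theorem \ref{thm:pbw}}
By Theorem \ref{thm:main} and Lemma \ref{lem:fock}(a), the quotient in (ii) maps to ${\cal F}$. It is spanned by the ordered monomials in $T_1,\dots,T_N$, and their images form a basis by Lemma \ref{lem:fock}(b). This proves (ii).

For (i), take a linear relation among ordered monomials in ${\cal M}_{\cal R}$. Let $N$ exceed every $i$ such that $T_i$ or $\mu_i$ occurs in it. Map ${\cal M}_{\cal R}$ to the Fock space of Lemma \ref{lem:fock} with the same $\epsilon$, by $H\mapsto x^{2(N+\epsilon r)}$ and $\mu\mapsto\mu(\kappa)$. By (b) and (c), each coefficient of the relation vanishes at $H=x^{2(N+\epsilon r)}$, identically in $\mu$. This holds for infinitely many $N$, so the coefficients are zero. By Lemma \ref{lem:span}, ${\cal M}_{\cal R}$ is therefore free on the ordered monomials, and so is each specialization.
\end{pf}

\section{Conclusion and Discussion}\label{sec:5}

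The relations (\ref{eq:main}) close on the currents obtained by fusion from $T_1(z)$, for every classical series. By Theorem \ref{thm:pbw} they force no linear dependence among ordered monomials. For $C_N$, together with $T_i(z)=0$ $(i>N)$, they present the generic Fock module.

We have not treated the spinor currents of $B_N$ and $D_N$. Nor have we determined the further relations which hold in the Fock spaces of the other series. Finally, if $2a\in\mathbf Z$ and $i+j$ is not admissible, poles can collide and (\ref{eq:main}) must be modified. Remark 2 avoids this by changing the direction of fusion. In particular, for $D_N$ our closed family is the analogue of the symmetric powers of the vector representation, not of the exterior powers.

\appendix

\section{Contraction identities}\label{app:A}

Let $\epsilon=1$, $0\le k\le\ell$ and $s\in\{k,k+1\}\cap J$. We claim that for all $t\in J$,
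\begin{equation}\label{eq:Gamma}
\gamma_{s,t}(u)\,\gamma_{\bar s,t}(u/H_k)=
\begin{cases}
\zeta(1/u)\,\zeta(H_k/u)&(t\preceq k),\\
\zeta(u)\,\zeta(H_k/u)&(t\in J_k),\\
\zeta(u)\,\zeta(u/H_k)&(t\succeq\bar k).
\end{cases}
\end{equation}
For $k=0$ only the middle case occurs. If $t\ne s,\bar s$, the claim is the definition of $\gamma$. In the other cases the left side is as follows, with $\sigma=\sigma_s$.
\[
\begin{array}{l|l|l}
&t=s&t=\bar s\\ \hline
s=k&\theta_\sigma(u)\,\zeta(H_k/u)\,\omega_\sigma(1/u)&\zeta(u)\,\omega_\sigma(u/H_k)\,\theta_\sigma(u/H_k)\\
s=k+1\le\ell&\theta_\sigma(u)\,\zeta(H_k/u)\,\omega_\sigma(q_\sigma/u)&\zeta(u)\,\omega_\sigma(q_\sigma u/H_k)\,\theta_\sigma(u/H_k)
\end{array}
\]
For $s=t=\ell+1$ it is $\theta_\tau(u)\omega_\tau(H_\ell u)\theta_\tau(u/H_\ell)\omega_\tau(u)$, where $H_\ell^2=q_\tau$. In each case (\ref{eq:Gamma}) follows from $\theta_\sigma(1/u)=\theta_\sigma(u)$, $\omega_\sigma(q_\sigma/u)=\omega_\sigma(u)$ and $\theta_\sigma\omega_\sigma=\zeta$.

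\begin{pf}{Proposition \ref{prop:exist}}
Each $\gamma_{s,t}/\phi$ is a power series with constant term $1$. For $m\ge1$, define a pairing between the spans of the symbols $h_s(m)$ and $h_t(-m)$ by
\[
\sum_{m\ge1}[h_s(m),h_t(-m)]\,u^m=\log\bigl(\gamma_{s,t}(u)/\phi(u)\bigr).
\]
If $\epsilon=1$, the conditions (\ref{eq:glue}) are linear relations among the $h_s(m)$ for each $m\ne0$. By (\ref{eq:Gamma}), (\ref{eq:phi}) and $\gamma_{t,s}(u)=\gamma_{s,t}(1/u)$, they lie in the left and right kernels of the pairing. As $1+H_\ell^m\ne0$, they express all $h_s(m)$ uniquely through $h_1(m),\dots,h_\ell(m)$. Let $h_s(-m)$ act on ${\cal F}$ by multiplication, and $h_s(m)$ by the derivation defined by the pairing. Then (\ref{eq:contr}) and (\ref{eq:glue}) hold.
\end{pf}

\section{The case $A_{2N}^{(2)}$}\label{app:B}

The currents of \cite{K2} are the currents (\ref{eq:explicit}) of type $\mathsf B$ with $\ell=N$ and $\sigma_1=\dots=\sigma_N=\tau=1$. Here $a=N+\frac12$, so Theorem \ref{thm:main} applies for $i+j\le2N+1$. The formula stated in \cite[Theorem 3.2]{K2}, for $i\le j\le N$, is (\ref{eq:main}) with only the term $k=i$ of the second sum. The two agree for $i=1$.

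The following direct check shows that the other terms are needed. Take $N=i=j=2$ and $u=w/z$. In the vacuum expectation value of $F_{2,2}(z,w)$, the monomial $\kappa_1^2\kappa_2^0$ comes from the pairs of sequences $(1,s)$, $(1,\bar s)$ with $s=2,3,\bar2$. By (\ref{eq:contr}), its coefficient is
\[
\sum_{s}g_s^2\,\frac{\gamma_{s,\bar s}(u)}{\theta_1(u)}=\omega(u)\,\omega(u/x)+g_3^2\,\omega(xu)+\omega(1/u)\,\omega(1/(xu)).
\]
Only the first summand has a pole at $u=x^3$. It contributes $c\,\Delta(x^2)\,\delta(x^{-3}u)\ne0$, exactly as the term $k=1$ of the second sum in (\ref{eq:main}) requires. The formula of \cite{K2} has delta functions only at $u=x^{\pm2},x^{\pm4},x^{\pm5}$.

\begin{thebibliography}{99}

\bibitem{Assakaf} H.~Assakaf, Fundamental fields in the deformed $W$-algebras, arXiv:2604.09471.

\bibitem{AKOS} H.~Awata, H.~Kubo, S.~Odake and J.~Shiraishi, Quantum ${\cal W}_N$ algebras and Macdonald polynomials, Commun. Math. Phys. {\bf 179} (1996), 401--416.

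\bibitem{BP} P.~Bouwknegt and K.~Pilch, On deformed ${\cal W}$-algebras and quantum affine algebras, Adv. Theor. Math. Phys. {\bf 2} (1998), 357--397.

\bibitem{BL} V.~Brazhnikov and S.~Lukyanov, Angular quantization and form factors in massive integrable models, Nucl. Phys. B {\bf 512} (1998), 616--636.

\bibitem{CSW} P.~Cheewaphutthisakun, J.~Shiraishi and K.~Wiboonton, Elliptic deformation of the Gaiotto--Rap\v{c}\'ak corner VOA and the associated partially symmetric polynomials, arXiv:2406.15860.

\bibitem{FF} B.~Feigin and E.~Frenkel, Quantum ${\cal W}$-algebras and elliptic algebras, Commun. Math. Phys. {\bf 178} (1996), 653--678.

\bibitem{FJMV} B.~Feigin, M.~Jimbo, E.~Mukhin and I.~Vilkoviskiy, Deformations of ${\cal W}$ algebras via quantum toroidal algebras, arXiv:2003.04234.

\bibitem{FO} B.~Feigin and A.~Odesskii, A family of elliptic algebras, Int. Math. Res. Not. (1997), no.~11, 531--539.

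\bibitem{FR} E.~Frenkel and N.~Reshetikhin, Deformations of ${\cal W}$-algebras associated to simple Lie algebras, Commun. Math. Phys. {\bf 197} (1998), 1--32.

\bibitem{HMNW} K.~Harada, Y.~Matsuo, G.~Noshita and A.~Watanabe, $q$-Deformation of corner vertex operator algebras by Miura transformation, arXiv:2101.03953.

\bibitem{JK} M.~Jimbo and T.~Kojima, Integrals of motion for the deformed $W$-algebra $W_{q,t}(D_l)$, arXiv:2611.10580.

\bibitem{KN} M.~Kashiwara and T.~Nakashima, Crystal graphs for representations of the $q$-analogue of classical Lie algebras, J. Algebra {\bf 165} (1994), 295--345.

\bibitem{K1} T.~Kojima, Quadratic relations of the deformed $W$-superalgebra ${\cal W}_{q,t}(A(M,N))$, arXiv:2101.01110.

\bibitem{K2} T.~Kojima, Quadratic relations of the deformed $W$-algebra for the twisted affine Lie algebra of type $A_{2N}^{(2)}$, SIGMA {\bf 18} (2022), 072; arXiv:2108.13883.

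\bibitem{K3} T.~Kojima, Quadratic relations of the deformed $W$-algebra, arXiv:2312.16856.

\bibitem{Negut} A.~Negu\c{t}, The $q$-AGT-W relations via shuffle algebras, arXiv:1608.08613.

\bibitem{Odake} S.~Odake, Comments on the deformed $W_N$ algebra, Int. J. Mod. Phys. B {\bf 16} (2002), 2055--2064.

\bibitem{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata and S.~Odake, A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions, Lett. Math. Phys. {\bf 38} (1996), 33--51.

\end{thebibliography}
\end{document}
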